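# On Calabi–Yau threefolds of Picard number one predicted by mirror symmetry

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 14J32, 14J28, 14J45, 14D06

*Keywords and phrases.* Calabi–Yau threefolds, Picard number one, K3 surfaces, smoothings.

## Introduction

Let $X$ be a simply connected Calabi–Yau threefold with torsion-free homology and $\operatorname{Pic}X=\mathbb ZH$, where $H$ is ample. By a theorem of Wall ([W]), the underlying differentiable manifold is determined by three integers: the degree $H^3$, the number $c_2\cdot H$ and the Euler number $e$. Van Enckevort and van Straten ([ES]) extracted such triples from the monodromy of fourth order differential equations of Calabi–Yau type. Many of their triples belonged to no known variety, and the problem arose of constructing the missing threefolds.

Some have been found since. Kanazawa ([Kz]) obtained those of degrees $5,7,10,25$ by Pfaffian constructions, and Miura ([Mi]) found the one of degree $33$ in a Schubert variety. Many other threefolds of Picard number one are due to Lee ([L1], [L2]), Batyrev–Kreuzer ([BK]) and Kapustka; the paper [Ka] tabulates both the known and the conjectural ones.

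In this paper we construct threefolds for six of the predicted triples. To our knowledge, none of them has been realized before with Picard number one.

**Theorem.** *For each row of the following table there is a smooth projective simply connected Calabi–Yau threefold $X$, with torsion-free homology and $\operatorname{Pic}X=\mathbb ZH$, having the given invariants.*

| $H^3$ | $c_2\cdot H$ | $e$ | $h^{1,2}$ | $W_1$ | $W_2$ |
|---|---|---|---|---|---|
| 21 | 66 | −102 | 52 | $\mathbb P^3$ | smooth quadric |
| 21 | 66 | −100 | 51 | $\mathbb P^3$ | quadric cone blown up at the vertex |
| 29 | 74 | −100 | 51 | $\mathbb P^3$ | intersection of three quadrics |
| 34 | 76 | −88 | 45 | intersection of two quadrics | intersection of two quadrics |
| 36 | 72 | −72 | 37 | smooth quadric | intersection of three quadrics blown up at a point |
| 47 | 86 | −90 | 46 | $\mathbb P^3$ | prime Fano threefold of genus 9 |

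The last two columns describe the construction. We embed one K3 surface as an anticanonical divisor in both $W_1$ and $W_2$, by two *independent* polarizations. We then blow up a curve on each side, glue along the surface, and smooth the union.

Smoothings of this kind were introduced by Kawamata–Namikawa ([KN]) and studied by Tyurin ([T]). The closest earlier work is [L2], where Lee computes their invariants and obtains examples of Picard number one. The matching of two threefolds through the Picard lattice of a K3 surface, and the topological argument of Proposition 2.3, are familiar from the gluing constructions of [CHNP] and [DY]. What we add is a choice of the two curves which makes the union projective and gives $b_2=1$, together with the lattices leading to the table.

Our result concerns the predicted invariants, hence the predicted differentiable manifolds. We do not prove that the quantum differential equations of our threefolds are those of [ES], and we do not treat the conjectural triples of smaller degree.

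The paper is arranged as follows. In §1 we recall the results we need. The general construction is given in §2. In §3 we apply it to lattices of rank two and obtain four rows of the table. The remaining two rows, which require nodal models of the K3 surface, are the subject of §4 and §5. Further examples are listed in §6.

The ground field is $\mathbb C$. A Calabi–Yau threefold has $K_X=0$ and $H^1(\mathcal O_X)=H^2(\mathcal O_X)=0$.

## 1.- Preliminaries.

**1.1** *Smoothing of normal crossings.*

We use the following case of [KN], Theorem 4.2.

**Smoothing Theorem.** *Let $X_0=Y_1\cup Y_2$ be a projective normal crossing union of two smooth threefolds, meeting along a smooth surface $S$. Assume that $\omega_{X_0}$ and $N_{S/Y_1}\otimes N_{S/Y_2}$ are trivial, and that $H^2(\mathcal O_{X_0})=0$ and $H^1(\mathcal O_{Y_i})=0$. Then $X_0$ is the central fibre of a proper flat family $\mathcal X$ over a disc, with smooth total space and smooth fibres $X_t$ for $t\ne0$.*

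After shrinking the disc, $\mathcal X$ retracts onto $X_0$. The induced map $X_t\to X_0$ is a homeomorphism over $X_0\setminus S$, and over $S$ it is the circle bundle $\Sigma$ of $N_{S/Y_1}$ ([C]). Thus
$$X_t=U_1\cup_\Sigma U_2,\tag{1}$$
where $U_i$ is the complement in $Y_i$ of an open tubular neighbourhood of $S$.

**1.2** *K3 surfaces.*

Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a projective K3 surface $S$ ([Mo], Corollary 2.9). A *root* is a class of square $-2$, and an *isotropic class* is a nonzero class of square $0$. Using a change of sign and reflections in roots, we can make any given class of positive square nef.

The following facts are due to Saint-Donat ([SD]). Here $L$ is nef with $L^2>0$, so that $h^0(L)=L^2/2+2$, and $f$ denotes an isotropic class.

* **(SD1)** If no $f$ has $f\cdot L=1$, then $|L|$ is base point free and its general member is a smooth irreducible curve.
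* **(SD2)** Assume that $L$ is primitive, that $L^2\ge4$, and that no $f$ has $f\cdot L\in\{1,2\}$. Then $|L|$ contracts the $(-2)$-curves orthogonal to $L$ to rational double points and is an embedding elsewhere. For $L^2=6$ the image is a complete intersection of type $(2,3)$. For $L^2=8$ it is one of type $(2,2,2)$, provided no $f$ has $f\cdot L=3$.
* **(SD3)** If $f$ is nef and primitive, then $|f|$ is a base point free pencil and $h^0(kf)=k+1$ for $k\ge0$.

A primitive ample class $h$ is *Brill–Noether general* if $h^0(L)\,h^0(L')<h^0(h)$ whenever $h=L+L'$ with $L,L'$ effective and nonzero.

**Mukai's Theorem** ([Mu]). *Let $h$ be Brill–Noether general, with $h^2=12,14,16$ or $18$. Then $|h|$ embeds $S$ as a transversal linear section of, respectively, the spinor tenfold, $G(2,6)$, the Lagrangian Grassmannian $LG(3,6)$, or the adjoint variety of $G_2$.*

**1.3** *Fano threefolds.*

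We denote by $Q$ a smooth quadric threefold, by $B_3$ a smooth cubic, and by $B_4$ and $A_8$ smooth complete intersections of two and three quadrics. The smooth three-dimensional linear sections of the four varieties in Mukai's Theorem are $A_{12},A_{14},A_{16},A_{18}$.

By the Lefschetz theorem, each of these threefolds $V$ is simply connected, has $H_2(V,\mathbb Z)=\mathbb Z$, and has Picard group generated by the hyperplane class $M$. Writing $-K_V=rM$, the invariants are the following ([IP]).

| | $\mathbb P^3$ | $Q$ | $B_3$ | $B_4$ | $A_8$ | $A_{12}$ | $A_{14}$ | $A_{16}$ | $A_{18}$ |
|---|---|---|---|---|---|---|---|---|---|
| $r$ | 4 | 3 | 2 | 2 | 1 | 1 | 1 | 1 | 1 |
| $M^3$ | 1 | 2 | 3 | 4 | 8 | 12 | 14 | 16 | 18 |
| $\chi(M)$ | 4 | 5 | 5 | 6 | 7 | 9 | 10 | 11 | 12 |
| $e$ | 4 | 4 | −6 | 0 | −24 | −10 | −6 | −2 | 0 |

**Lemma 1.1.** *Fix a column of this table, and let $h$ be a primitive ample class on a K3 surface $S$ with $h^2=rM^3$. Assume that no isotropic class has degree $1$, $2$ or $3$. If $h^2\ge12$, assume also that $h$ is Brill–Noether general. Then $S$ is an anticanonical divisor of a smooth threefold of the given type, with $M|_S=h$.*

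*Proof.* By (SD2) the class $h$ is very ample, which settles the case of $\mathbb P^3$.

Let $h^2=6$. If the quadric containing $S$ were singular, one of its planes would cut on $S$ a plane cubic, whose class is isotropic of degree $3$. Hence the quadric is smooth.

In the other cases we take:

* for $B_3$, a general cubic through $S$;
* for $B_4$, a general pencil in the net of quadrics $\langle q_1,q_2,q_3\rangle$ defining $S$;
* for $A_8$, the quadrics $q_j+x_0\ell_j$ of $\mathbb P^6$, where $x_0$ is a new variable and the $\ell_j$ are general linear forms;
* for $h^2\ge12$, the section of the homogeneous variety by a general linear space containing $\langle S\rangle$ as a hyperplane.

The threefold is smooth outside $S$ by Bertini's theorem. It is smooth along $S$ because $S$ is a smooth Cartier divisor on it. ∎

## 2.- Gluing two threefolds along a K3 surface.

By a *block* we mean a smooth projective threefold $W$, with a birational morphism $\varphi:W\to V$ onto a normal projective variety and the pull-back $M$ of an ample line bundle on $V$, such that:

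* $-K_W$ is $\varphi$-ample;
* $W$ is simply connected, $H_2(W,\mathbb Z)$ is torsion-free, and $H^j(\mathcal O_W)=0$ for $j>0$.

The threefolds of 1.3 are blocks, with $\varphi$ the identity.

In this section $(W_1,M_1)$ and $(W_2,M_2)$ are blocks, and $S$ is a smooth K3 surface embedded in both as an anticanonical divisor. We put $h_i=M_i|_S$ and $a_i=-K_{W_i}|_S$, and we assume:

**(A)** *the restriction map $\operatorname{Pic}W_1\oplus\operatorname{Pic}W_2\to\operatorname{Pic}S$ is an isomorphism;*

**(B)** *there are smooth irreducible curves*
$$C_1\in|a_1+h_1-h_2|,\qquad C_2\in|a_2+h_2-h_1|$$
*on $S$, with $C_i$ disjoint from the exceptional locus of $\varphi_i$.*

Let $Y_i$ be the blow-up of $W_i$ along $C_i$, with exceptional divisor $E_i$. We keep the notation $M_i$ for the pull-back to $Y_i$. The strict transform of $S$ is an anticanonical divisor isomorphic to $S$, and we denote it by $S$ again. Its normal bundle is $a_i-C_i$, that is,
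$$N_{S/Y_1}=h_2-h_1,\qquad N_{S/Y_2}=h_1-h_2.\tag{2}$$

Let $X_0$ be the normal crossing variety obtained by gluing $Y_1$ and $Y_2$ along $S$. By (2), each of the pairs
$$L=(M_1+S,\ M_2),\qquad L'=(M_1,\ M_2+S)$$
has matching restrictions to $S$, and so defines a line bundle on $X_0$.

**Lemma 2.1.** *The line bundle $L\otimes L'$ is ample.*

*Proof.* By symmetry it is enough to show that $2M_1+S$ is ample on $Y_1$. Put $P=M_1+S$. This divisor is nonnegative on every curve not contained in $S$, and $P|_S=h_2$ is nef. Hence $P$ is nef.

By (B), a positive-dimensional fibre of $Y_1\to V_1$ is either a fibre of $\varphi_1$ disjoint from $E_1$, or a line of the ruling of $E_1$. On both kinds of fibre $S=-K_{Y_1}$ is ample. So $P$ is ample over $V_1$, and $P+nM_1$ is ample for large $n$. Therefore
$$2M_1+S=\tfrac1n(P+nM_1)+\left(1-\tfrac1n\right)P$$
is ample. ∎

**Proposition 2.2.** *The variety $X_0$ is smoothable to a projective Calabi–Yau threefold $X=X_t$, and $L$, $L'$ extend to the total space of the smoothing.*

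*Proof.* The variety $X_0$ is projective by Lemma 2.1, and the product of the two normal bundles is trivial by (2). The sheaf $\omega_{X_0}$ is trivial on both components, hence trivial because $S$ is connected. The sequence
$$0\to\mathcal O_{X_0}\to\mathcal O_{Y_1}\oplus\mathcal O_{Y_2}\to\mathcal O_S\to0$$
gives $H^1(\mathcal O_{X_0})=H^2(\mathcal O_{X_0})=0$. So the Smoothing Theorem applies.

For small $t$ we have $H^1(\mathcal O_{X_t})=H^2(\mathcal O_{X_t})=0$ by semicontinuity. Over a small disc, the exponential sequence then gives
$$\operatorname{Pic}\mathcal X\cong H^2(\mathcal X,\mathbb Z)\cong H^2(X_0,\mathbb Z)\cong\operatorname{Pic}X_0 .$$
Hence $L$ and $L'$ extend, and the relative canonical bundle is trivial. Since ampleness is an open condition, $X_t$ is projective. ∎

Let $H$ be the line bundle induced by $L$ on $X$.

**Proposition 2.3.** *The threefold $X$ is simply connected and has torsion-free homology. Moreover $\operatorname{Pic}X=\mathbb ZH$, and $H$ is ample.*

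*Proof.* We use the decomposition (1). Since $Y_i$ is simply connected, $\pi_1(U_i)$ is normally generated by a small loop around $S$. A line of the ruling of $E_i$ meets $S$ transversally at a single point, so this loop bounds a disc in $U_i$. Thus both $U_i$ are simply connected, and so is $X$ by van Kampen's theorem.

All cohomology below is integral. Since $H^1(S)=0$, the Gysin sequence of $S\subset Y_i$ gives
$$H^2(U_i)=H^2(Y_i)/\mathbb Z[S],\qquad 0\to H^3(Y_i)\to H^3(U_i)\to H^2(S).$$
From $[S]=-K_{W_i}-E_i$ we get $H^2(U_i)\cong\operatorname{Pic}W_i$. The group $H^3(Y_i)=H^3(W_i)\oplus H^1(C_i)$ is torsion-free, hence so is $H^3(U_i)$.

The Euler class $h_2-h_1$ of $\Sigma$ is nonzero by (A). Therefore $H^1(\Sigma)=0$ and $H^2(\Sigma)=H^2(S)/\mathbb Z(h_1-h_2)$. The Mayer–Vietoris sequence reads
$$0\to H^2(X)\to\operatorname{Pic}W_1\oplus\operatorname{Pic}W_2\xrightarrow{\ \psi\ }\frac{H^2(S)}{\mathbb Z(h_1-h_2)}\to H^3(X)\to H^3(U_1)\oplus H^3(U_2),$$
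where $\psi(D_1,D_2)=D_1|_S-D_2|_S$.

By (A), the kernel of $\psi$ is generated by $(M_1,M_2)$. Both $L$ and $L'$ restrict to $M_i$ on $U_i$, so both induce this generator on $X$. Hence $\operatorname{Pic}X=\mathbb ZH$, and $2H$ is ample by Lemma 2.1.

Again by (A), the cokernel of $\psi$ is $H^2(S)/\operatorname{Pic}S$, which is torsion-free. So $H^3(X)$ is torsion-free. For a simply connected closed six-manifold, this implies that all the homology is torsion-free. ∎

We now compute the invariants.

**Theorem 2.4.** *Under assumptions* (A) *and* (B) *there is a projective simply connected Calabi–Yau threefold $X$, with torsion-free homology and with Picard group generated by an ample class $H$, such that*
$$\begin{aligned}
H^3&=M_1^3+M_2^3+h_1^2+h_1\cdot h_2+h_2^2,\\
c_2\cdot H&=12\big(\chi(M_1)+\chi(M_2)\big)-2H^3,\\
e(X)&=e(W_1)+e(W_2)-C_1^2-C_2^2-48.
\end{aligned}$$
*Here the products of the $h_i$ and of the $C_i$ are taken on $S$.*

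*Proof.* Only the formulas remain to be proved. By flatness $H^3=(M_1+S)^3+M_2^3$, and by (2)
$$(M_1+S)^3=M_1^3+3h_1^2+3h_1\cdot(h_2-h_1)+(h_2-h_1)^2 .$$
This gives the first formula.

The kernel of the restriction $L\to L|_{Y_2}$ is $\mathcal O_{Y_1}(M_1)$. Hence $\chi(H)=\chi(L)=\chi(M_1)+\chi(M_2)$. The second formula follows from the Riemann–Roch equality $\chi(H)=H^3/6+c_2\cdot H/12$.

Finally, (1) gives $e(X)=e(Y_1)+e(Y_2)-2e(S)$, while $e(Y_i)=e(W_i)+e(C_i)$ and $e(C_i)=-C_i^2$. ∎

## 3.- The threefolds of degrees 21, 29, 34 and 47.

Choose two types of Fano threefolds from 1.3, of indices $r_1,r_2$, and put $b_i=r_iM_i^3$. For a positive integer $x$, let $\Lambda=\mathbb Zh_1\oplus\mathbb Zh_2$ be the lattice with
$$h_1^2=b_1,\qquad h_1\cdot h_2=x,\qquad h_2^2=b_2 .$$
Put $\Delta=x^2-b_1b_2$. The classes occurring in (B) are now
$$C_1=(r_1+1)h_1-h_2,\qquad C_2=(r_2+1)h_2-h_1 .$$

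**Proposition 3.1.** *Assume that $\Lambda$ has no roots, that $\Delta\ge29$, and that $C_1^2>0$ and $C_2^2>0$. Then there are smooth Fano threefolds $W_1,W_2$ of the chosen types and a K3 surface $S$ with $\operatorname{Pic}S=\Lambda$ satisfying* (A) *and* (B).

*Proof.* Take $S$ with $\operatorname{Pic}S=\Lambda$ and $h_1$ nef. As there are no roots, every effective divisor is nef, and the ample cone is the positive cone. In particular $h_1$ and $h_2$ are ample.

Two linearly independent classes $D,D'$ span a sublattice of finite index, so
$$(D\cdot D')^2-D^2D'^2\ge\Delta\ge29.\tag{3}$$
In particular $|f\cdot D|\ge6$ whenever $f$ is isotropic and $D$ is not proportional to $f$.

We claim that $h=h_i$ is Brill–Noether general. Let $h=D+D'$ with $D,D'$ effective and nonzero. They are independent, because $h$ is primitive. Put $D^2=2l$, $D'^2=2m$ and $D\cdot D'=n$. Then
$$l+m+n=h^2/2\le9,\qquad n^2\ge29+4lm .$$
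If $D=kf$ with $f$ isotropic and $k>0$, then $n\ge6k$, so $k=1$. The same holds for $D'$. Therefore in all cases $h^0(D)=l+2$ and $h^0(D')=m+2$, while $h^0(h)=l+m+n+2$. We must show that
$$lm+l+m+2<n .$$
We have $n\ge6$, hence $l+m\le3$. The case $\{l,m\}=\{1,2\}$ would give $n\ge7$ and $l+m+n\ge10$, which is impossible. In the remaining cases the left-hand side is at most $5$. This proves the claim.

Lemma 1.1 now provides $W_1$ and $W_2$, and (A) holds by construction.

Since $C_1^2>0$, either $C_1$ or $-C_1$ is ample. In the second case we would have $h_2^2>(r_1+1)^2b_1\ge32$, which is false. So $C_1$ is ample, and by symmetry $C_2$ is ample too. Condition (B) follows from (3) and (SD1). ∎

**Theorem 3.2.** *There are threefolds as in Theorem 2.4 with $(H^3,c_2\cdot H,e)$ equal to*
$$(21,66,-102),\quad(29,74,-100),\quad(34,76,-88),\quad(47,86,-90).$$

*Proof.* We use the following data.

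| $W_1$ | $W_2$ | $(b_1,x,b_2)$ | $\Delta$ | $C_1^2$ | $C_2^2$ | $H^3$ | $\chi(H)$ | $e$ |
|---|---|---|---|---|---|---|---|---|
| $\mathbb P^3$ | $Q$ | $(4,8,6)$ | 40 | 26 | 36 | 21 | 9 | −102 |
| $\mathbb P^3$ | $A_8$ | $(4,8,8)$ | 32 | 28 | 4 | 29 | 11 | −100 |
| $B_4$ | $B_4$ | $(8,10,8)$ | 36 | 20 | 20 | 34 | 12 | −88 |
| $\mathbb P^3$ | $A_{16}$ | $(4,10,16)$ | 36 | 16 | 28 | 47 | 15 | −90 |

In the last three lattices every square is divisible by $4$, so there are no roots. In the first one
$$(\alpha h_1+\beta h_2)^2=4(\alpha+2\beta)^2-10\beta^2,$$
so a root would give $(\alpha+2\beta)^2\equiv2\pmod5$, which is impossible. Hence Proposition 3.1 applies, and the last three columns are given by Theorem 2.4. ∎

**Remark 3.3.** For instance, the threefold of degree $29$ degenerates to the union of $\mathbb P^3$ blown up along a curve of degree $12$ and genus $15$, and of an intersection of three quadrics blown up along a curve of degree $8$ and genus $3$.

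## 4.- The second threefold of degree 21.

Here $W_1=\mathbb P^3$, and $W_2$ is the blow-up at the vertex of a quadric cone $V_2\subset\mathbb P^4$ of rank $4$. It is a $\mathbb P^1$-bundle over $\mathbb P^1\times\mathbb P^1$. If $E$ is the exceptional divisor and $M_2$ the hyperplane class, then $-K_{W_2}=3M_2-E$. So $W_2$ is a block, with
$$M_2^3=2,\qquad\chi(M_2)=5,\qquad e(W_2)=8 .$$

Let $\Lambda$ be the lattice with basis $f_1,f_2,R,h_1$ and Gram matrix
$$\begin{pmatrix}0&2&1&3\\2&0&1&3\\1&1&-2&2\\3&3&2&4\end{pmatrix}.$$
Put $h_2=f_1+f_2+R$, so that $h_2^2=6$, $h_1\cdot h_2=8$ and $h_2\cdot R=0$.

For a class $T=\alpha f_1+\beta f_2+\gamma R+kh_1$ we set
$$t=T\cdot h_2=3\alpha+3\beta+8k,\qquad s=T\cdot R,\qquad j=\alpha-\beta .$$
Then $t+k\equiv0\pmod3$, and a direct expansion gives
$$6T^2=t^2-3s^2-6j^2-28k^2,\tag{4}$$
$$3\,T\cdot h_1=4t-(3s+14k),\qquad 2\,T\cdot f_1=t-s-2j,\qquad 2\,T\cdot f_2=t-s+2j.\tag{5}$$
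By (4), $\Lambda$ has signature $(1,3)$. The Cauchy–Schwarz inequality gives
$$(3s+14k)^2\le10\,(t^2-6T^2),\qquad(s\pm2j)^2\le t^2-6T^2.\tag{6}$$

If $k\ne0$, then (4) forces $|t|\ge4$ for a root and $|t|\ge6$ for an isotropic class. If $k=0$, then $3$ divides $t$. If $k=t=0$, then $T^2=-4\alpha^2-2\gamma^2$. We conclude:

$(*)$ *every isotropic class, and every root other than $\pm R$, has $|t|\ge3$.*

Take a K3 surface $S$ with $\operatorname{Pic}S=\Lambda$ and $h_2$ nef. After a reflection in $R$, which fixes $h_2$, we may assume that $R$ is effective. By $(*)$, $R$ is then a $(-2)$-curve, and every other $(-2)$-curve has $t\ge3$.

**Lemma 4.1.** *The class $h_1$ is very ample, and $f_1,f_2$ are nef.*

*Proof.* The three classes are positive on $h_2$ and on $R$. Let $T$ be a root with $t\ge3$. By (6) we have $|s\pm2j|<t+2$, so (5) gives $T\cdot f_i\ge0$. Thus $f_1$ and $f_2$ are nef.

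Next we show that $T\cdot h_1>0$. For $t\ge5$ this follows from (5) and (6), since $16t^2>10(t^2+12)$. For $t=3$ we have $k=0$ and $|s|\le2$. For $t=4$ we have $k=-1$ and $s=0$. In both cases (5) gives the claim. Hence $h_1$ is ample.

Suppose that $T$ is isotropic with $T\cdot h_1\in\{1,2\}$. Then $t\ge3$, and (5), (6) give $(4-\sqrt{10})t\le6$. So $t\le7$ and $|k|\le1$. If $k=1$, then $t\ge6$ and $t\equiv2\pmod3$, which is impossible. If $k\le0$, then $3\,T\cdot h_1\ge(4-\sqrt3)t>6$, which is impossible too. By (SD2), $h_1$ is very ample. ∎

**Lemma 4.2.** *The surface $S$ embeds in $W_2$ as an anticanonical divisor, so that $E$ and the pull-backs of the two rulings of $\mathbb P^1\times\mathbb P^1$ restrict to $R,f_1,f_2$.*

*Proof.* By $(*)$ and (SD2), $|h_2|$ maps $S$ onto a surface $\bar S\subset\mathbb P^4$ whose only singularity is an ordinary double point $p$, the image of $R$.

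By (SD3), the $|f_i|$ are base point free pencils. Let $u_0,u_1$ and $v_0,v_1$ be bases of their spaces of sections. They define a morphism $S\to\mathbb P^1\times\mathbb P^1$, which is surjective because $f_1\cdot f_2=2$. If $\rho$ is an equation of $R$, the four sections $\rho u_av_b$ of $h_2$ are therefore linearly independent. They satisfy a quadratic relation of rank $4$, and their scheme of common zeros is $R$.

So $\bar S$ lies on a quadric cone $V_2$ of rank $4$ with vertex $p$. Its strict transform in $W_2$ is the blow-up of $\bar S$ at $p$, which is $S$, and the restrictions are as stated. In particular $\operatorname{Pic}W_2\to\operatorname{Pic}S$ is injective. Since $(K_{W_2}+S)|_S=0$, the surface $S$ is anticanonical. ∎

**Lemma 4.3.** *The classes $C_1=5h_1-h_2$ and $C_2=4h_2-R-h_1$ contain smooth irreducible curves, and the second curve is disjoint from $R$.*

*Proof.* We have $C_1^2=26$ and $C_2^2=38$, and both classes are positive on $h_2$. Moreover $C_1\cdot R=10$ and $C_2\cdot R=0$. By (5),
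$$3\,C_1\cdot T=17t-5(3s+14k),\qquad 3\,C_2\cdot T=8t+14k .$$

Let $T$ be a root with $t\ge3$. By (4), $(14k)^2\le7(t^2+12)<64t^2$, so $C_2$ is nef. All intersection numbers of $C_2$ are even, so (SD1) applies to it.

For $C_1$ we distinguish three cases.

* If $t\ge9$, then $289t^2\ge250(t^2+12)$, so $C_1\cdot T\ge0$ by (6).
* If $t\le8$ and $T\cdot h_1\ge2$, then $C_1\cdot T=5\,T\cdot h_1-t>0$.
* If $T\cdot h_1=1$, then $h_1-T$ is isotropic and effective. By $(*)$ we get $8-t\ge3$, so $C_1\cdot T\ge0$.

Hence $C_1$ is nef. For an effective isotropic class $T$ we have $3\,C_1\cdot T\ge(17-5\sqrt{10})t>3$, so (SD1) applies to $C_1$ as well. ∎

**Theorem 4.4.** *There is a threefold as in Theorem 2.4 with $(H^3,c_2\cdot H,e)=(21,66,-100)$.*

*Proof.* Lemmas 4.1 and 4.2 embed $S$ in $W_1$ and $W_2$ and give (A). Since $a_1=4h_1$ and $a_2=3h_2-R$, Lemma 4.3 gives (B). By Theorem 2.4,
$$H^3=1+2+4+8+6=21,\qquad c_2\cdot H=12\cdot9-42=66,$$
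$$e=4+8-26-38-48=-100 .\qquad∎$$

## 5.- The threefold of degree 36.

Let $\Lambda$ be the lattice with basis $T_1,T_2,R$, where
$$T_1^2=T_2^2=R^2=-2,\qquad T_1\cdot T_2=6,\qquad T_i\cdot R=0 .$$
It has signature $(1,2)$, and all its intersection numbers are even. Put
$$h_1=2T_1+T_2-2R,\qquad h_2=T_1+T_2,\qquad C_1=4h_1-h_2 .$$
Then $h_1,h_2,R$ is a basis of $\Lambda$, and
$$h_1^2=6,\qquad h_1\cdot h_2=12,\qquad h_2^2=8,\qquad C_1^2=8 .$$
For $T=aT_1+bT_2+cR$ we have $T^2=-2(a^2-6ab+b^2+c^2)$ and
$$T\cdot h_2=4(a+b),\qquad T\cdot h_1=2(a+5b+2c),\qquad T\cdot C_1=4(a+9b+4c).$$

The only roots orthogonal to $h_2$ are $\pm R$. As in §4, we take a K3 surface $S$ with $\operatorname{Pic}S=\Lambda$, on which $h_2$ is nef and $R$ is a $(-2)$-curve.

**Lemma 5.1.**

(i) *The class $h_1$ is ample, and no isotropic class has $h_1$-degree $1$, $2$ or $3$.*

(ii) *The class $C_1$ contains a smooth irreducible curve.*

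(iii) *The class $T_2$ is that of a smooth rational curve disjoint from $R$.*

*Proof.* Both $h_1$ and $C_1$ are positive on $h_2$ and on $R$. Let $T$ be a root with $a+b>0$. From $c^2=1+6ab-a^2-b^2$ we get $a,b\ge0$, and also
$$\begin{aligned}
5\big((a+5b)^2-4c^2\big)&=(5a-7b)^2+96b^2-20,\\
17\big((a+9b)^2-16c^2\big)&=(17a-39b)^2+128b^2-272 .
\end{aligned}$$
The first expression is positive, so $h_1$ is ample. The second is negative only for $(a,b)=(2,1)$, which would require $c^2=8$. So $C_1$ is nef, and (ii) follows from (SD1).

Odd degrees do not occur in $\Lambda$. If $T$ is isotropic with $T\cdot h_1=2$, then $a+b$ is odd, and $c^2=6ab-a^2-b^2\equiv3\pmod4$. This is impossible, which proves (i).

The class $T_2$ is effective by Riemann–Roch, and $T_2\cdot h_2=4$. All $h_2$-degrees are multiples of $4$, so $T_2=T'+kR$ with $T'$ an irreducible curve. Then $T'^2=-2-2k^2$, whence $k=0$. Since $T_2\cdot R=0$, this proves (iii). ∎

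**Theorem 5.2.** *There is a threefold as in Theorem 2.4 with $(H^3,c_2\cdot H,e)=(36,72,-72)$.*

*Proof.* By Lemmas 5.1(i) and 1.1, $h_1$ embeds $S$ in a smooth quadric $W_1$.

By (SD2), $|h_2|$ maps $S$ onto a complete intersection $\bar S=\{q_1=q_2=q_3=0\}\subset\mathbb P^5$ with a single ordinary double point $p$. Let $V_2\subset\mathbb P^6$ be defined by the quadrics $q_j+x_0\ell_j$, with $\ell_j$ general. As in Lemma 1.1, $V_2$ is smooth outside $p$. At $p$ the Jacobian matrix of the $q_j$ has rank $2$, and the additional column $(\ell_j(p))$ raises the rank to $3$. So $V_2$ is smooth, of type $A_8$.

Let $W_2$ be the blow-up of $V_2$ at $p$, with exceptional divisor $E$. It is a block, with $e(W_2)=-22$. The strict transform of $\bar S$ is $S$. It has class $M_2-2E=-K_{W_2}$, and $E|_S=R$. Hence (A) holds.

The classes in (B) are $4h_1-h_2=C_1$ and $2h_2-2R-h_1=T_2$, so (B) holds by Lemma 5.1. By Theorem 2.4,
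$$H^3=2+8+6+12+8=36,\qquad c_2\cdot H=12\cdot12-72=72,$$
$$e=4-22-8+2-48=-72 .\qquad∎$$

Since $e=2(1-h^{1,2})$, Theorems 3.2, 4.4 and 5.2 together prove the theorem of the Introduction.

## 6.- Further examples.

Proposition 3.1 also applies to lattices other than those of Theorem 3.2. In the following ones all squares are divisible by $4$, or all are divisible by $6$, so there are no roots.

**Proposition 6.1.** *Each row below is realized by a threefold as in Theorem 2.4.*

| $W_1$ | $W_2$ | $x$ | $\Delta$ | $C_1^2$ | $C_2^2$ | $H^3$ | $c_2\cdot H$ | $e$ |
|---|---|---|---|---|---|---|---|---|
| $\mathbb P^3$ | $\mathbb P^3$ | 8 | 48 | 24 | 24 | 18 | 60 | −88 |
| $\mathbb P^3$ | $\mathbb P^3$ | 10 | 84 | 4 | 4 | 20 | 56 | −48 |
| $\mathbb P^3$ | $B_4$ | 8 | 32 | 28 | 28 | 25 | 70 | −100 |
| $Q$ | $B_3$ | 9 | 45 | 30 | 6 | 26 | 68 | −86 |
| $\mathbb P^3$ | $B_4$ | 10 | 68 | 8 | 16 | 27 | 66 | −68 |
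| $B_3$ | $B_3$ | 9 | 45 | 6 | 6 | 27 | 66 | −72 |
| $Q$ | $Q$ | 12 | 108 | 6 | 6 | 28 | 64 | −52 |
| $B_4$ | $B_4$ | 12 | 80 | 8 | 8 | 36 | 72 | −64 |
| $\mathbb P^3$ | $A_{12}$ | 10 | 52 | 12 | 12 | 39 | 78 | −78 |
| $Q$ | $A_{12}$ | 12 | 72 | 12 | 6 | 44 | 80 | −72 |
| $B_4$ | $A_{12}$ | 12 | 48 | 12 | 8 | 48 | 84 | −78 |
| $Q$ | $A_{18}$ | 12 | 36 | 18 | 30 | 56 | 92 | −92 |
| $B_4$ | $A_{16}$ | 14 | 68 | 4 | 16 | 58 | 88 | −70 |
| $A_{12}$ | $A_{12}$ | 14 | 52 | 4 | 4 | 62 | 92 | −76 |
| $A_{16}$ | $A_{16}$ | 18 | 68 | 8 | 8 | 82 | 100 | −68 |
| $A_{18}$ | $A_{18}$ | 21 | 117 | 6 | 6 | 93 | 102 | −60 |

*Proof.* The columns $\Delta$, $C_1^2$, $C_2^2$ show that the remaining hypotheses of Proposition 3.1 hold. The invariants are computed by Theorem 2.4. ∎

**Remark 6.2.** We do not claim that all these triples are new. Those of degrees $25$ and $56$ belong, respectively, to the intersection of two copies of $G(2,5)$ in $\mathbb P^9$ ([Kz]) and to the linear section of the Grassmannian of lines on a five-dimensional quadric; they provide a check on Theorem 2.4. For threefolds of degree $18$ and Picard number one see [CGKK].
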